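\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
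\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title[Double loop spaces and Grojnowski's theory]
{A short proof that double free loop spaces recover Grojnowski's elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confirming a conjecture of Rezk, Spong showed that the Borel cohomology of the double free loop space of a finite torus-equivariant CW complex gives a coherent sheaf over the moduli of complex elliptic curves whose fibers are Grojnowski's equivariant elliptic cohomology. We give a short proof of this theorem. A vector in the complexified Lie algebra of a subtorus that acts trivially determines an automorphism of Borel cohomology, and these automorphisms compose by adding the vectors. Grojnowski's gluing maps and the comparison map are both restrictions combined with such automorphisms, so their compatibility comes down to an equation between three vectors.
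\end{abstract}

\maketitle

To a compact torus $T$, a complex elliptic curve and a finite $T$-CW complex $X$, Grojnowski \cite{Groj} attached a coherent sheaf, which he glued together from the Borel cohomology of the fixed-point sets of $X$. Rezk \cite[\S5]{Rezk} proposed that the same sheaf should come from a single space, the double free loop space
\[
L^2X=\Map(\bT^2,X),\qquad \bT=\R/\Z,
\]
on which $G=\bT^2\times T$ acts. Spong \cite{Spong} carried this out, using an inverse limit that Kitchloo \cite{Kitch} had introduced for the K-theory of single loop spaces. He considers the sheaf
\[
\cH^*_G(L^2X)=\varprojlim_F\; H^*_G(F)\otimes_{H^*_G(\pt)}\cO
\]
on an open subset of $\Lie(G)\otimes\C$, where $F$ runs over the finite subcomplexes of a $G$-CW model of $L^2X$. His theorem makes three assertions.
\begin{enumerate}[(a)]
\item This sheaf depends only on the \emph{ghost maps}, those whose image lies in one $T$-orbit. It descends to a coherent, $\C^\times\times\SL_2(\Z)$-equivariant sheaf of algebras $\cE^*_T(X)$ on the family $E_T$ of the abelian varieties $\check T\otimes E_t$, where $E_t=\C/(\Z t_1+\Z t_2)$.
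\item For every curve $E_t$, the fiber $\cE^*_{T,t}$ is a $T$-equivariant cohomology theory.
\item This theory is isomorphic to Grojnowski's theory $\cG^*_{T,t}$, compatibly with products and suspension.
\end{enumerate}
We reprove all three, assuming only textbook facts about Borel cohomology, equivariant CW complexes and analytic sheaves.

In \cite[\S10]{Spong}, the local isomorphism in (c) is a chain of four maps, which passes through quotients of $G$ and of $T$ that vary from point to point. Its invariance under the lattice is deduced from the naturality of Eilenberg--Moore spectral sequences, and its compatibility with gluing from a diagram with sixteen vertices. The later paper \cite{Spong2} extends the construction to all compact Lie groups and refers back to \cite{Spong} for the comparison. Other models of Grojnowski's theory, using differential forms or derived algebraic geometry, are given in \cite{BET}, \cite{ST} and \cite{BK}.

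Our comparison map is a single pullback. If a subtorus $S\subset G$ acts trivially on a space $Y$, then addition $S\times G\to G$ turns each $v\in\Lie(S)\otimes\C$ into an automorphism $\tau_v$ of $H^*_G(Y)$, and $\tau_v\tau_w=\tau_{v+w}$. The loops fixed by a vector $(t,xt)\in\Lie(G)\otimes\C$ form a copy of a fixed-point set $X^x\subset X$. We apply $\tau_{(t,xt)}$ to their cohomology and restrict from $G$ to $T$. Grojnowski's gluing map from $x$ to $y$ turns out to be restriction followed by $\tau_{(y-x)t}$, so the large diagram is replaced by the equation
\[
(t,yt)=(t,xt)+(0,(y-x)t).
\]
Lattice invariance is the naturality of $\tau$. For (a), we choose the CW model of $L^2X$ to suit a given open set, so that the inverse system is constant there. No localization theorem then has to be quoted, and the auxiliary limit of \cite[Theorem 7.2]{Spong} is not needed.

Several ingredients are borrowed. The description of the fixed loops is due to Kitchloo \cite[Corollary 3.4]{Kitch} and Spong \cite[\S6]{Spong}. The choice of small balls follows Rosu \cite[\S2.1]{Rosu}. Proposition \ref{constant} is a form of the localization results of \cite[\S6]{Spong} and \cite{Spong2}. Pullback along multiplication by a central subgroup is familiar from Broto and Henn \cite{BH}. Shifting the Lie algebra variable is the basis of delocalized cohomology \cite{BG,DV,Groj,BET}, and of Rosu's twisted Chern character \cite{Rosu}. Our contribution is to perform the shift on the loop space, in the direction $(t,xt)$ transverse to $T$, and to let it carry the whole comparison.

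The paper is arranged as follows. Section \ref{basic} describes $E_T$ and the fixed loops, Section \ref{translations} introduces the operators $\tau_v$, and Section \ref{groj} expresses Grojnowski's gluing maps through them. In Section \ref{loops} we compute $\cH^*_G(L^2X)$ locally. Assertions (a) and (b) are Corollary \ref{ghost} and Theorems \ref{descent} and \ref{theory}. Assertion (c), the main result, is Corollary \ref{main} in Section \ref{comparison}; it is Corollary 10.8 of \cite{Spong}.

\begin{conventions}
Tori are compact and written additively, and subgroups are closed. The Lie algebras of $G,K,N,S,T$ are $\fg,\fk,\fn,\fs,\ft$, and a subscript $\C$ denotes complexification. We write $\check T\subset\ft$ for the kernel of $\exp\colon\ft\to T$. Throughout, $X$ is a finite $T$-CW complex, and $T_z$ is the isotropy group of $z\in X$. Cohomology has complex coefficients and is graded by $\Z/2$, except where a degree is named. The tensor product of a module with a sheaf is understood to be sheafified, and pullbacks of sheaves are pullbacks of $\cO$-modules.
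\end{conventions}

\section{Elliptic curves and fixed loops}\label{basic}

This section sets up the base spaces and identifies the loops that will contribute to cohomology.

\begin{notation}
Let $\cX^+$ be the set of $t=(t_1,t_2)\in\C^2$ with $t_2\neq0$ and $\mathrm{Im}(t_1/t_2)>0$. Put
\[
\Omega=\cX^+\times\ft_\C\ \subset\ \C^2\times\ft_\C=\fg_\C .
\]
For $x=(x_1,x_2)\in\ft^2$ and $t\in\C^2$, write $xt=x_1t_1+x_2t_2\in\ft_\C$. If $t\in\cX^+$, then $t_1,t_2$ is a real basis of $\C$. Hence $(t,x)\mapsto(t,xt)$ is a homeomorphism $\cX^+\times\ft^2\to\Omega$.

The torus $G$ acts on $L^2X$ by $((r,u)\gamma)(s)=u\cdot\gamma(s-r)$. Each $m\in\check T^2$ gives a homomorphism $\bT^2\to T$, $s\mapsto \exp(ms)$. The group $W=\SL_2(\Z)\ltimes\check T^2$, with product $(A',m')(A,m)=(A'A,m'A+m)$, acts on $G$ and on $L^2X$ by
\[
(A,m)(r,u)=(Ar,\,u+\exp(mr)),\qquad
((A,m)\gamma)(s)=\exp(mA^{-1}s)\cdot\gamma(A^{-1}s).
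\]
Substitution shows that $\omega(g\gamma)=\omega(g)\,\omega(\gamma)$ for $\omega\in W$ and $g\in G$.\footnote{These are the actions that $W$ inherits from the extended double loop group, in which it is the Weyl group of $G$; see \cite[\S4]{Spong}.} The induced action on $\Omega$ is $(A,m)(t,\eta)=(At,\eta+mt)$. It commutes with the action of $\C^\times$ in which $\lambda$ multiplies by $\lambda^2$.

In the coordinates $\cX^+\times\ft^2$, the lattice $\check T^2$ acts by translation on the second factor. So
\[
\zeta\colon\Omega\longrightarrow E_T:=\check T^2\backslash\Omega
\]
is a covering of complex manifolds, and $\C^\times\times\SL_2(\Z)$ acts on $E_T$. Over $t\in\cX^+$ it restricts to the covering $\zeta_t\colon\ft_\C\to E_{T,t}=\check T\otimes E_t$.
\end{notation}

\begin{definition}
For $x\in\ft^2$, let $X^x$ be the subcomplex of $X$ fixed by $\exp x_1$ and $\exp x_2$. Let $S_x\subset G$ be the closure of $\{(r,\exp(xr)):r\in\R^2\}$, which is a torus, and let $L_x=(L^2X)^{S_x}$. Define
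\[
j_x\colon X^x\longrightarrow L^2X,\qquad j_x(z)(s)=\exp(xs)\cdot z .
\]
\end{definition}

\begin{lemma}\label{fixed}
Let $x\in\ft^2$.
\begin{enumerate}[(i)]
\item The map $j_x$ is a $T$-homeomorphism onto $L_x$, and it carries the $T$-cells of $X^x$ to the cells of a finite $G$-CW structure on $L_x$.
\item We have $(A,m)\circ j_x=j_{(x+m)A^{-1}}$ for $(A,m)\in W$.
\item If $t\in\cX^+$ and $K\subset G$ is a subgroup, then $(t,xt)\in\fk_\C$ if and only if $S_x\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A loop $\gamma$ lies in $L_x$ if and only if $\gamma(s)=\exp(xr)\cdot\gamma(s-r)$ for all $r,s\in\R^2$. Equivalently, $\gamma(s)=\exp(xs)\cdot\gamma(0)$ for all $s$. This formula is $\Z^2$-periodic exactly when $\gamma(0)\in X^x$, so evaluation at $0$ is inverse to $j_x$. Since $G=S_x+T$ and $S_x$ acts trivially on $L_x$, the $T$-cells are $G$-cells. Part (ii) is immediate from the formulas. For (iii), write $(t,xt)=t_1(e_1,x_1)+t_2(e_2,x_2)$, with $e_1,e_2$ the standard basis of $\R^2$. As $t_1,t_2$ is a real basis of $\C$, this vector lies in $\fk_\C$ if and only if both $(e_i,x_i)$ lie in $\fk$.
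\end{proof}

\begin{definition}
Write $x\preceq y$ if $y-x\in\Lie(T_z)^2$ for every $z\in X^y$.
\end{definition}

If $x\preceq y$, then $\exp(xs)\cdot z=\exp(ys)\cdot z$ for all $z\in X^y$ and $s\in\R^2$. Consequently
\begin{equation}\label{nested}
X^y\subset X^x,\qquad j_y=j_x|_{X^y},\qquad L_y\subset L_x,\qquad (y-x)t\in\fn_\C,
\end{equation}
where $N=\bigcap_{z\in X^y}T_z$ is the kernel of the action of $T$ on $X^y$.

\begin{lemma}\label{near}
For each $x\in\ft^2$, every $y$ sufficiently close to $x$ satisfies $x\preceq y$.
\end{lemma}

\begin{proof}
Let $K$ be one of the finitely many isotropy groups of $X$. Both $\exp y_i$ lie in $K$ if and only if the image $\bar y$ of $y$ in $(\ft/\fk)^2$ belongs to the lattice $\ker(\exp_{T/K})^2$. A small neighborhood of $\bar x$ contains no lattice point other than possibly $\bar x$. So if $y$ is close to $x$ and both $\exp y_i$ lie in $K$, then $y-x\in\fk^2$.
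\end{proof}

\begin{notation}\label{balls}
Fix a norm on $\ft^2$. Choose $\epsilon_x>0$, depending only on $x$ modulo $\check T^2$, such that $x\preceq y$ whenever $|y-x|<2\epsilon_x$, and such that every nonzero vector of $\check T^2$ is longer than $4\epsilon_x$. Let $V_x$ be the open ball about $x$ of radius $\epsilon_x$, and put
\[
\Omega_x=\{(t,yt):t\in\cX^+,\ y\in V_x\}.
\]
These open sets cover $\Omega$, each is $\C^\times$-invariant, and $\zeta$ is injective on each. If $V_x$ meets $V_y$, then $|y-x|<2\max(\epsilon_x,\epsilon_y)$, so $x\preceq y$ or $y\preceq x$. The radii may be decreased at will, for instance to serve finitely many complexes at once.
\end{notation}

\section{Translations in Borel-equivariant cohomology}\label{translations}

In this section only, $G$ is an arbitrary torus. We recall the facts about Borel cohomology that we need, and then define the operators $\tau_v$.

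\begin{remark}\label{facts}
The ring $H_G=H^*_G(\pt)$ is naturally the ring $\C[\fg_\C]$ of polynomial functions on $\fg_\C$, with linear functions in degree $2$. For a subgroup $K$, the map $H_G\to H^*_G(G/K)$ is the restriction $\C[\fg_\C]\to\C[\fk_\C]$; see \cite{AB}. By induction on cells, $H^*_G(F)$ is finitely generated over $H_G$ for every finite $G$-CW complex $F$, so $H^*_G(F)\otimes_{H_G}\cO_{\fg_\C}$ is coherent. The ring of holomorphic germs at any point of $\fg_\C$ is flat over $\C[\fg_\C]$; see \cite{Serre}.
\end{remark}

\begin{definition}
A vector $v\in\fg_\C$ \emph{fixes} a $G$-space $Y$ if $v\in\fs_\C$ for some subtorus $S\subset G$ acting trivially on $Y$. In that case, let $S\times G$ act on $Y$ through addition $\mu\colon S\times G\to G$. The Borel construction of this action is $BS\times(EG\times_GY)$. Using the K\"unneth theorem, we define the \emph{translation} $\tau_v$ as the composite
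\[
H^*_G(Y)\xrightarrow{\ \mu^*\ }H^*_{S\times G}(Y)=\C[\fs_\C]\otimes H^*_G(Y)\xrightarrow{\ \text{evaluate at }v\ }H^*_G(Y).
\]
Enlarging $S$ to the largest subtorus that acts trivially does not change this map, so it does not depend on $S$.
\end{definition}

\begin{lemma}\label{tau}
Let $v$ and $w$ fix $Y$.
\begin{enumerate}[(i)]
\item The map $\tau_v$ is a homomorphism of $\Z/2$-graded rings, and it sends $p\in H_G$ to the polynomial $\xi\mapsto p(\xi+v)$.
\item We have $\tau_0=\id$ and $\tau_v\tau_w=\tau_{v+w}$.
\item Let $f\colon Y'\to Y$ be equivariant along a homomorphism of tori $\varphi\colon G'\to G$. If $v'$ fixes $Y'$ and $\varphi_*v'=v$, then $f^*\tau_v=\tau_{v'}f^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\C[\fs_\C]$ lies in even degrees and $\mu$ induces addition on Lie algebras. The composite $G\to S\times G\to G$ is the identity, so $\tau_0=\id$. Both $\tau_v\tau_w$ and $\tau_{v+w}$ are pullback along addition $S\times S\times G\to G$ followed by evaluation at $(v,w)$; they correspond to the two ways of bracketing the sum. For (iii), choose subtori $S$ and $S'$ for $v$ and $v'$. Replacing $S'$ by the identity component of $S'\cap\varphi^{-1}(S)$, we may assume that $\varphi(S')\subset S$. The claim then follows because $\varphi$ commutes with addition.
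\end{proof}

\section{Grojnowski's gluing maps}\label{groj}

We now fix $t\in\cX^+$, recall Grojnowski's sheaf in the form given in \cite[\S2.2]{Rosu} and \cite[\S3]{Spong}, and show that its gluing maps are translations.

\begin{definition}\label{axioms}
A \emph{reduced theory} over a complex manifold is a contravariant functor from pointed finite $T$-CW complexes to $\Z/2$-graded coherent $\cO$-algebras, not necessarily unital, together with a natural suspension isomorphism. It must be homotopy invariant, exact on cofiber sequences and additive on wedges. An isomorphism of theories is a natural isomorphism of algebras that commutes with suspension. For a functor on unpointed complexes, a tilde denotes the kernel of restriction to the basepoint.
\end{definition}

For $a\in E_{T,t}$, let $T(a)$ be the smallest subgroup $K\subset T$ such that $a$ lies in $E_{K,t}=\Hom(\Hom(K,\bT),E_t)$. The basis $t_1,t_2$ identifies $E_t$ with $\bT^2$, and hence $E_{K,t}$ with $K\times K$. It identifies $a=\zeta_t(xt)$ with $(\exp x_1,\exp x_2)$. Therefore $X^{T(a)}=X^x$.

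\begin{definition}\label{grojdef}
For $a=\zeta_t(xt)$, put $U_a=\zeta_t(V_xt)$. The \emph{patch} at $a$ is
\[
\cG_a=H^*_T(X^x)\otimes_a\cO_{U_a}.
\]
Here $\otimes_a$ is the tensor product over $H_T$, where $p\in H_T$ acts as the function $\zeta_t(xt+\xi)\mapsto p(\xi)$ for $xt+\xi\in V_xt$.

Suppose that $U_a$ meets $U_b$. There are lifts $x,y$ of $a,b$ such that $V_x$ meets $V_y$, unique up to a common lattice translation. Exchanging $a$ and $b$ if necessary, assume $x\preceq y$, and put $w=(y-x)t$. By \eqref{nested}, there is a subgroup $N\subset T$ acting trivially on $X^y$ with $w\in\fn_\C$. The coordinates centered at $a$ and at $b$ differ by $w$, so the two actions of $H_T$ on $\cO=\cO_{U_a\cap U_b}$ agree on $H_{T/N}$. The \emph{gluing map} $\phi_{b,a}$ is restriction from $X^x$ to $X^y$, followed by
\begin{equation}\label{zigzag}
H^*_T(X^y)\otimes_a\cO\ \xleftarrow{\ \cong\ }\ H^*_{T/N}(X^y)\otimes_{H_{T/N}}\cO\ \xrightarrow{\ \cong\ }\ H^*_T(X^y)\otimes_b\cO .
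\end{equation}
Both arrows are induced by $T\to T/N$.\footnote{They are isomorphisms because $H^*_{T/N}(-)\otimes_{H_{T/N}}H_T\to H^*_T(-)$ is an isomorphism on finite $T/N$-CW complexes. Indeed, $H_T$ is free over $H_{T/N}$, so both sides are cohomology theories, and on an orbit $T/K$ both are $\C[\fk_\C]$.} Grojnowski's sheaf $\cG^*_{T,t}(X)$ is glued from the patches by these maps. Induced maps and the suspension isomorphism are defined on each patch by those of $H^*_T$. Shrinking the sets $U_a$ does not change the sheaf, so any sufficiently fine cover may be used.
\end{definition}

\begin{lemma}\label{gluing}
We have $\phi_{b,a}(c\otimes f)=\tau_w(c|_{X^y})\otimes f$ for $c\in H^*_T(X^x)$ and $f\in\cO$.
\end{lemma}

\begin{proof}
By Lemma \ref{tau}(i), $\tau_w\otimes\id$ is a well-defined $\cO$-linear map between the outer terms of \eqref{zigzag}. The image of $w$ in $\Lie(T/N)_\C$ is zero, so by Lemma \ref{tau}(iii), $\tau_w$ fixes every class pulled back from $H^*_{T/N}(X^y)$. These classes generate the left-hand term over $\cO$.
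\end{proof}

\begin{remark}
In particular, $\phi_{b,a}$ is independent of $N$. In \cite{Spong} the group $\langle T(a),T(b)\rangle$ is used. Its Lie algebra is zero when $a$ and $b$ are distinct torsion points, and \eqref{zigzag} must then be read with a larger group, such as the kernel of the action on $X^y$. Whenever the smaller group does define a map, the lemma shows that it is the same map.
\end{remark}

\section{The cohomology of the double loop space}\label{loops}

We return to $G=\bT^2\times T$. After defining the inverse limit, we show that it is computed over $\Omega_x$ by $L_x$, and then by $X^x$.

\begin{definition}\label{limit}
A \emph{CW model} of a $G$-space $Y$ is a $G$-map $Z\to Y$ from a $G$-CW complex that is a weak equivalence on the fixed points of every subgroup. Put
\[
\cH^*_G(Y)=\varprojlim_{F\subset Z}\;H^*_G(F)\otimes_{H_G}\cO_\Omega ,
\]
where $F$ runs over the finite subcomplexes of a CW model of $Y$.
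\end{definition}

\begin{remark}\label{functor}
Every $G$-space has a CW model. By the equivariant Whitehead theorem, a $G$-map from a $G$-CW complex to $Y$ lifts to $Z$ up to homotopy, uniquely up to homotopy; see \cite[Chapter I, \S3]{May}. By compactness, a map or homotopy between $G$-CW complexes carries each finite subcomplex into a finite subcomplex. Hence $\cH^*_G(Y)$ is independent of the model, and is a homotopy invariant functor of $Y$. For the same reason, a map that is equivariant along an automorphism $\omega\in W$ of $G$ induces a map of sheaves covering $\omega\colon\Omega\to\Omega$, compatibly with composition. If $Y$ is a finite complex, then $\cH^*_G(Y)=H^*_G(Y)\otimes_{H_G}\cO_\Omega$.
\end{remark}

\begin{proposition}\label{constant}
Let $Y$ be a $G$-subspace of $L^2X$ containing $L_x$. The restriction map $\cH^*_G(Y)\to\cH^*_G(L_x)$ is an isomorphism over $\Omega_x$.
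\end{proposition}

\begin{proof}
Call a subgroup $K\subset G$ \emph{negligible} if $\fk_\C$ does not meet $\Omega_x$. Subgroups of negligible groups are negligible. If $K$ is not negligible, then $S_y\subset K$ for some $y\in V_x$ by Lemma \ref{fixed}(iii). In that case $Y^K\subset L_y\subset L_x$ by \eqref{nested}.

We build a CW model of $Y$ by attaching only negligible cells to $Z_0=L_x$. Suppose $Z_i\to Y$ has been constructed. For every negligible $K$ and $n\geq0$, consider all pairs consisting of a map from $S^{n-1}$ to the $K$-fixed points of the $(n-1)$-skeleton of $Z_i$, and an extension $D^n\to Y^K$ of its composite to $Y$. Attach a cell $G/K\times D^n$ for each pair to obtain $Z_{i+1}\to Y$, and let $Z=\bigcup_iZ_i$.

If $K$ is negligible, then $Z^K\to Y^K$ is a weak equivalence. Indeed, a map $S^{n-1}\to Z^K$ lands in some $Z_i^K$ and can be deformed into the $(n-1)$-skeleton, so every relative homotopy class is killed at some stage. If $K$ is not negligible, then it fixes no point of the new cells, and $Z^K=L_x^K=Y^K$. Thus $Z$ is a CW model of $Y$.

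The finite subcomplexes $F\subset Z$ containing $L_x$ are cofinal. Each cell of $F$ outside $L_x$ has relative cohomology a shift of $\C[\fk_\C]$ with $K$ negligible, and $\C[\fk_\C]\otimes_{H_G}\cO_{\Omega_x}=0$. By flatness and induction on cells, $\cH^*_G(F)\to\cH^*_G(L_x)$ is an isomorphism over $\Omega_x$. So the inverse system is constant over $\Omega_x$, with the stated value.
\end{proof}

\begin{corollary}\label{ghost}
The sheaf $\cH^*_G(L^2X)$ is coherent, and restriction to the subspace $L^2X^{gh}$ of ghost maps is an isomorphism $\cH^*_G(L^2X)\cong\cH^*_G(L^2X^{gh})$.
\end{corollary}

\begin{proof}
By Lemma \ref{fixed}(i), each $L_x$ is a finite complex consisting of ghost maps. Apply the proposition to $L^2X$ and to $L^2X^{gh}$.
\end{proof}

\begin{definition}
For $t\in\cX^+$, the vector $(t,xt)$ fixes $L_x$. The map $j_x$ is equivariant along the inclusion $T\subset G$, and we put
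\[
\theta_x=j_x^*\circ\tau_{(t,xt)}\colon H^*_G(L_x)\longrightarrow H^*_T(X^x).
\]
The dependence on $t$ is left out of the notation.
\end{definition}

\begin{theorem}\label{local}
There is an isomorphism of $\Z/2$-graded algebras, natural in $X$,
\[
\cH^*_G(L^2X)|_{\Omega_x}\ \cong\ H^*_G(L_x)\otimes_{H_G}\cO_{\Omega_x}\ \cong\ H^*_T(X^x)\otimes_{H_T}\cO_{\Omega_x},
\]
where $p\in H_T$ acts as the function $(t,\eta)\mapsto p(\eta-xt)$. On the fiber over $t$, the second map is $c\otimes f\mapsto\theta_x(c)\otimes f$.
\end{theorem}

\begin{proof}
The first isomorphism is Proposition \ref{constant}. For the second, we let $t$ vary in the definition of $\theta_x$. The map $j_x$ is equivariant along addition $S_x\times T\to G$, with $S_x$ acting trivially on $X^x$. Pulling back, and then restricting polynomials along $\C^2\to\Lie(S_x)_\C$, $t\mapsto(t,xt)$, gives a ring homomorphism
\[
\Theta_x\colon H^*_G(L_x)\longrightarrow\C[\Lie(S_x)_\C]\otimes H^*_T(X^x)\longrightarrow\C[t_1,t_2]\otimes H^*_T(X^x).
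\]
Its value at $t$ is $\theta_x$. On coefficient rings it is the invertible substitution $p\mapsto p(t,xt+\xi)$, where $\xi\in\ft_\C$. It therefore suffices to show that $\Theta_x$ is bijective.

The map $\Theta_x$ is defined for all pairs of subcomplexes of $X^x$, and it commutes with connecting homomorphisms. By the five lemma and induction on cells, we may replace $X^x$ by a single orbit $T/K$. Its image under $j_x$ is an orbit $G/K'$ with $S_x\subset K'$ and $K'\cap T=K$. Since $\fg_\C=\{(t,xt):t\in\C^2\}\oplus\ft_\C$, it follows that
\[
\Lie(K')_\C=\{(t,xt+\xi):t\in\C^2,\ \xi\in\fk_\C\}.
\]
By Remark \ref{facts}, $\Theta_x$ is now the substitution $\C[\Lie(K')_\C]\to\C[t_1,t_2]\otimes\C[\fk_\C]$, which is bijective.
\end{proof}

\section{The equivariant sheaf and its suspension isomorphism}\label{sheaf}

In this section we descend to $E_T$ and check the axioms of a cohomology theory.

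\begin{definition}
By Remark \ref{functor}, the action of $W$ on $L^2X$ makes $\cH^*_G(L^2X)$ a $W$-equivariant sheaf. With $\iota_t\colon\ft_\C\to\Omega$ the inclusion of the fiber over $t$, put
\[
\cE^*_T(X)=\bigl(\zeta_*\,\cH^*_G(L^2X)\bigr)^{\check T^2},\qquad
\cE^*_{T,t}(X)=\bigl((\zeta_t)_*\,\iota_t^*\,\cH^*_G(L^2X)\bigr)^{\check T^2}.
\]
These are the sheaves of \cite[Definition 7.8]{Spong}.
\end{definition}

\begin{theorem}\label{descent}
The sheaf $\cE^*_T(X)$ is a coherent, $\C^\times\times\SL_2(\Z)$-equivariant sheaf of $\Z/2$-graded $\cO_{E_T}$-algebras, and its pullback to $E_{T,t}$ is $\cE^*_{T,t}(X)$.
\end{theorem}

\begin{proof}
For a finite complex $F$, let $\lambda\in\C^\times$ act on $\cH^*_G(F)$ by sending $c\otimes f$ to $\lambda^nc\otimes f(\lambda^2\,\cdot\,)$ for $c$ of degree $n$. This is well defined because linear functions have degree $2$. It commutes with all maps induced by maps of spaces, so it passes to the limit and commutes with $W$. It is holomorphic in $\lambda$, because the limit equals $\cH^*_G(L_x)$ over the $\C^\times$-invariant set $\Omega_x$.

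The set $\zeta^{-1}\zeta(\Omega_x)$ is the disjoint union of the lattice translates of $\Omega_x$. An invariant section over an open subset of $\zeta(\Omega_x)$ is thus the same thing as a section over the corresponding subset of $\Omega_x$, and likewise on each fiber. This gives coherence, by Corollary \ref{ghost}, and the assertion about pullback. Finally, the quotient $\C^\times\times\SL_2(\Z)$ of $\C^\times\times W$ acts on the invariants.
\end{proof}

Thus $\cE^*_T(X)$ is a coherent sheaf on the stack $[(\C^\times\times\SL_2(\Z))\backslash\!\!\backslash E_T]$, which lies over the moduli stack of complex elliptic curves.

\begin{theorem}\label{theory}
The functors $\widetilde\cE^*_T$ and $\widetilde\cE^*_{T,t}$ are reduced theories over $E_T$ and $E_{T,t}$. The suspension isomorphism of the first is $\SL_2(\Z)$-equivariant, and pulls back to that of the second.
\end{theorem}

\begin{proof}
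Functoriality and homotopy invariance follow from Remark \ref{functor}. Restriction to the basepoint is split surjective, so its kernel commutes with pullback to a fiber. By Theorem \ref{local}, the stalk of either functor at $\zeta(t,xt)$ is naturally $\widetilde H^*_T(X^x)\otimes_{H_T}R$, where $R$ is the local ring of $E_T$ or of $E_{T,t}$. In both cases $R$ is flat over $H_T$. Since $X\mapsto X^x$ preserves cofiber sequences and wedges, exactness and additivity follow.

By Lemma \ref{fixed}(i), the natural $G$-map $S^1\wedge L^2X\to L^2(S^1\wedge X)$ restricts to a homeomorphism from $S^1\wedge L_x$ onto $L^2(S^1\wedge X)^{S_x}$. By Proposition \ref{constant}, the suspension isomorphism of $\widetilde H^*_G(L_x)$ therefore gives an isomorphism
\[
\widetilde\cH^{*+1}_G(L^2(S^1\wedge X))|_{\Omega_x}\cong\widetilde\cH^*_G(L^2X)|_{\Omega_x}.
\]
If $\Omega_x$ meets $\Omega_y$, then one of $L_x,L_y$ contains the other, so these isomorphisms agree on the overlap by naturality of suspension. The resulting global isomorphism is natural in $X$. It is $W$-equivariant, since its stalk at $(t,xt)$ is computed on $L_x$ and $W$ permutes these spaces accordingly, by Lemma \ref{fixed}(ii). Hence it descends to $E_T$, and we pull it back to each $E_{T,t}$.
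\end{proof}

Being induced by suspension of the fixed loops, this is the suspension isomorphism of \cite[\S8]{Spong}.

\section{The comparison with Grojnowski's theory}\label{comparison}

Fix $t\in\cX^+$. Theorem \ref{local} already identifies $\cE^*_{T,t}(X)$ locally with Grojnowski's patches. Two identities show that these identifications fit together.

\begin{lemma}\label{key}
Let $x,y\in\ft^2$ and $m\in\check T^2$.
\begin{enumerate}[(i)]
\item We have $\theta_x\circ m^*=\theta_{x+m}$, where $m^*$ is induced by $m\colon L_x\to L_{x+m}$.
\item If $x\preceq y$ and $w=(y-x)t$, then $\theta_y(c|_{L_y})=\tau_w(\theta_x(c)|_{X^y})$ for all $c\in H^*_G(L_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphism $m$ of $G$ is the identity on $T$ and sends $(t,xt)$ to $(t,(x+m)t)$. Also $m\circ j_x=j_{x+m}$. By Lemma \ref{tau}(iii),
\[
\theta_x\,m^*=j_x^*\,\tau_{(t,xt)}\,m^*=j_x^*\,m^*\,\tau_{(t,(x+m)t)}=\theta_{x+m}.
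\]

For (ii), recall from \eqref{nested} that $L_y\subset L_x$, that $j_y=j_x|_{X^y}$, and that $w$ fixes $X^y$. So both $(t,xt)$ and $(0,w)$ fix $L_y$, and their sum is $(t,yt)$. By Lemma \ref{tau}(ii) and (iii),
\[
\theta_y(c|_{L_y})
=j_y^*\,\tau_{(0,w)}\,\tau_{(t,xt)}(c|_{L_y})
=\tau_w\,j_y^*\bigl((\tau_{(t,xt)}c)|_{L_y}\bigr)
=\tau_w\bigl(\theta_x(c)|_{X^y}\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{iso}
There is an isomorphism $\cE^*_{T,t}(X)\cong\cG^*_{T,t}(X)$ of $\Z/2$-graded $\cO_{E_{T,t}}$-algebras, natural in $X$.
\end{theorem}

\begin{proof}
Let $a=\zeta_t(xt)$. We restrict invariant sections to the sheet $V_xt$ above $U_a$, and identify functions on this sheet with functions on $U_a$. Theorem \ref{local} then gives an isomorphism of algebras
\[
\Psi_x\colon\ \cE^*_{T,t}(X)|_{U_a}\cong H^*_G(L_x)\otimes_{H_G}\cO_{V_xt}\longrightarrow\cG_a,
\qquad c\otimes f\longmapsto\theta_x(c)\otimes f .
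\]
An invariant section given by $c\otimes f$ on the sheet $V_{x+m}t$ is given by $m^*c\otimes f$ on $V_xt$. By Lemma \ref{key}(i), $\Psi_x$ therefore depends only on $a$.

Now suppose that $V_x$ meets $V_y$, with $x\preceq y$, and put $b=\zeta_t(yt)$. Restriction from $L^2X$ to $L_y$ factors through $L_x$. So on the overlap, the section given by $c\otimes f$ in terms of $L_x$ is given by $c|_{L_y}\otimes f$ in terms of $L_y$. By Lemma \ref{key}(ii) and Lemma \ref{gluing},
\[
\Psi_y(c|_{L_y}\otimes f)=\tau_w(\theta_x(c)|_{X^y})\otimes f=\phi_{b,a}\Psi_x(c\otimes f).
\]
Hence $\phi_{b,a}=\Psi_y\Psi_x^{-1}$, and the maps $\Psi_x$ glue to the required isomorphism. (This also reproves that the $\phi_{b,a}$ are isomorphisms satisfying the cocycle condition.) Given a map $X\to X'$, choose balls that serve both complexes. Naturality then follows from that of $\theta_x$.
\end{proof}

\begin{corollary}\label{main}
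For every torus $T$ and every $t\in\cX^+$, there is an isomorphism of reduced $T$-equivariant elliptic cohomology theories
\[
\widetilde\cE^*_{T,t}\cong\widetilde\cG^*_{T,t}.
\]
\end{corollary}

\begin{proof}
By naturality, the isomorphism of Theorem \ref{iso} restricts to the reduced sheaves. Over $U_a$, the two suspension isomorphisms are those of $\widetilde H^*_G(L_x)$ and of $\widetilde H^*_T(X^x)$. The map $\theta_x$ commutes with them, because it is a pullback followed by evaluation on a K\"unneth factor concentrated in even degrees.
\end{proof}

\end{document}
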